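\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathsf{P}}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Rmk}[Theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[LERW on vertex-transitive graphs]{Loop-erased random walk on vertex-transitive graphs: a sharp condition for the Rayleigh limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G_n)$ be a sequence of finite vertex-transitive graphs of bounded degree, and let $Y_t$ count the vertices that remain when loops are erased from the first $t$ steps of a lazy random walk on $G_n$. We show that some rescaling of $(Y_t)$ converges to the Rayleigh process if and only if the mixing time is of smaller order than the intersection time of two independent walks. We express this condition in terms of the volumes of balls, and we also give a sufficient condition for graphs of arbitrary degree. Schweinsberg had proved convergence for a class of high-dimensional graphs and for the four-dimensional torus. Our proof replaces the estimates special to those cases by an induction on scales.
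\end{abstract}
\maketitle

\section{Introduction}

The loop-erasure of a path is what remains if each cycle is deleted at the moment it is closed. Formally, $LE(u_0)=(u_0)$, and $LE(u_0,\dots,u_{j+1})$ is obtained from $LE(u_0,\dots,u_j)$ by appending $u_{j+1}$ if this vertex is not already present, and by deleting everything after $u_{j+1}$ if it is. The length $|LE(\cdot)|$ is the number of vertices in the resulting path.

Loop-erased random walk was introduced by Lawler \cite{law80}. On large complete graphs, Evans, Pitman, and Winter \cite{epw} found that its length evolves like the Rayleigh process $(R(t),t\ge0)$. This Markov process increases at unit speed and, at rate $R(t-)$, jumps to a uniformly chosen point of $[0,R(t-)]$. We always take $R(0)=0$. Confirming a conjecture of Pitman, Schweinsberg \cite{sch08} obtained the same limit on many other graphs, building on work on uniform spanning trees in \cite{pr} and \cite{sch09}. In this paper we determine exactly which vertex-transitive graphs of bounded degree have this limit.

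Let $(G_n)_{n=1}^\infty$ be finite, connected, vertex-transitive graphs. We usually omit $n$ from the notation. Write $N$ for the number of vertices, $D$ for the diameter, and $V(x)$ for the number of vertices within distance $x$ of a fixed vertex $o$. We assume that $N\to\infty$. Let $(X_t)$ be the lazy random walk, which holds with probability $1/2$ and otherwise steps to a uniform neighbor. Let $\sP$ be its transition matrix, and let $0=\lambda_1<\lambda_2\le\dots\le\lambda_N\le1$ be the eigenvalues of $\mathrm{Id}-\sP$. Put
$$p_t=\sP^t(o,o),\qquad I(t)=\sum_{i,j=0}^{t-1}p_{i+j},\qquad Q=\sum_{j=2}^N\lambda_j^{-2}.$$
Thus $I(t)$ is the expected number of intersections before time $t$ of two independent walks from $o$. Peres, Sauerwald, Sousi, and Stauffer \cite{psss} showed that the expected time until the ranges of two independent stationary walks meet is of order $\sqrt Q$. The uniform mixing time $\tau$ is the least $t$ such that $|N\sP^t(x,y)-1|\le1/2$ for all $x,y$. Finally, let $Y_t=|LE(X_0,\dots,X_t)|$ and, given positive numbers $L_n$ and $M_n$, let
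$$Z_n(t)=M_n^{-1}Y_{\lfloor L_nt\rfloor},\qquad t\ge0.$$

The main theorem of \cite{sch08} gives $Z_n\to R$ in two cases. In case 1, the sums $\sum_{t\le\sqrt N}(t+1)p_t$ are bounded and $\tau=o(N^{1/2-\delta})$ for some $\delta>0$. In case 2, $G_n$ is the torus $\Z_n^4$. Later work has strengthened the mode of convergence. Archer, Nachmias, and Shalev \cite{ans} proved Gromov--Hausdorff--Prohorov convergence of the uniform spanning tree in the setting of case 1. The closest result to ours is that of Angtuncio Hern\'andez, Berzunza Ojeda, and Winter \cite{abw}, who found the scaling limit of the Aldous--Broder chain, a tree-valued process that contains the loop-erased walk. They allow regular graphs that are not transitive, but they need $I(\tau)$ to be bounded and $(\log N)^2\tau=o(\sqrt N)$. All of these conditions are sufficient ones, and $\Z_n^4$ is the only example among them in which $I(\tau)$ is unbounded.

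The jumps of $R$ come from long loops, and they are uniform because the walk forgets its position before closing such a loop. This suggests that the right condition is $\tau=o(\sqrt Q)$. Our main result confirms this for graphs of bounded degree.

\begin{Theo}\label{main}
Suppose the degrees of the $G_n$ are bounded. Then the following are equivalent.
\begin{enumerate}
\item[(a)] There are positive sequences $(L_n)$ and $(M_n)$ such that $Z_n\to R$ in distribution in the Skorohod topology.
\item[(b)] $\tau=o(\sqrt Q)$, or equivalently $\lambda_2^2Q\to\infty$.
\item[(c)] $N\Sigma/D^4\to\infty$, where $\Sigma=\sum_{k=1}^Dk^3/V(k)$.
\end{enumerate}
When they hold, one can take $L_n\asymp\sqrt Q\asymp\sqrt{N\Sigma}$.
\end{Theo}

We deduce the sufficiency from the next theorem, in which the degrees are arbitrary.

\begin{Theo}\label{general}
Suppose $\tau=o(\sqrt Q)$. Suppose also that there are a constant $C_0$ and a sequence $\epsilon_n\to0$ such that
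\begin{equation}\label{hyp}
t^2p_t\le C_0+\epsilon_nI(t)\qquad\mbox{for all }1\le t\le\tau.
\end{equation}
Then $Z_n\to R$ in distribution in the Skorohod topology, for sequences satisfying $L_n\asymp\sqrt Q$ and $cN/\sqrt Q\le M_n\le L_n$, where $c>0$ is a constant.
\end{Theo}

\begin{Rmk}
{\em Suppose that $I(\tau)$ is bounded and $\tau=o(\sqrt N)$. Then $Q\asymp N$ by (\ref{IQ}) below, and (\ref{hyp}) holds because $t^2p_t\le2I(t)$. So Theorem \ref{general} applies with $L_n\asymp M_n\asymp\sqrt N$. This contains case 1 and removes the factor $N^{-\delta}$ from it. Case 2 satisfies (c), since there $N\asymp D^4$ and $\Sigma\asymp\log n$. The order of $M_n$ in case 2 is $n^2(\log n)^{1/6}$. That fact rests on an estimate of Lawler \cite{law95}, which we neither use nor reprove.}
\end{Rmk}

\begin{Rmk}
{\em Condition (c) holds for all graphs of bounded degree with $D=o(N^{1/4})$, but the threshold depends on more than $D$ and $N$. For a torus with side lengths $3\le n_1\le n_2\le n_3\le n_4$ we have $\Sigma\asymp\log n_1+n_4^4/N$. The Rayleigh limit therefore holds if and only if $n_1n_2n_3(\log n_1)/n_4^3\to\infty$. In particular, it holds on $\Z_n^3\times\Z_m$, with $3\le m\le n$, if and only if $m(\log n)/n\to\infty$. This includes graphs with $\tau/\sqrt N\to\infty$.}
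\end{Rmk}

\begin{Rmk}
{\em Theorem \ref{main} is false without the bound on the degrees. On the Cartesian product of the complete graphs $K_n$ and $K_2$ we have $\lambda_2^2Q\to1$. Yet (a) holds with $L_n\asymp\sqrt n$, because on that time scale the walk does not leave its copy of $K_n$. We do not know whether (b) implies (a) for arbitrary degrees.}
\end{Rmk}

Section \ref{intsec} collects intersection estimates. Section \ref{cutsec} contains the main new step, an induction on scales showing that cut times are plentiful and that the loop-erased path grows essentially linearly. In section \ref{coupsec} we prove Theorem \ref{general}. There we split the walk into segments as in \cite{pr} and couple their intersections with a Poisson process, as was done in \cite{sch08} and \cite{abw}. Our coupling controls the whole path, so no separate tightness argument is needed. In section \ref{bddsec} we prove Theorem \ref{main}, using a theorem of Tessera and Tointon on volume growth. Berestycki, Hermon, and Teyssier \cite{bht} used the same structure theory to obtain a criterion of a similar kind for the fluctuations of cover times.

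\section{Intersections of random walk segments}\label{intsec}

The letters $C$ and $c$ denote positive constants that do not depend on $n$ and may change from line to line. Intervals of walk times consist of integers, and $X(J)$ denotes either the path or the set of vertices visited during $J$. We write $X[a,b)$ for $X([a,b))$. By transitivity, we may take $(X_t)_{t\in\Z}$ to be stationary. Call a function of $X(J)$ \emph{invariant} if it is unchanged by automorphisms of the graph. By the Markov property and transitivity, invariant functions of the walk on disjoint intervals are independent.

Let $\Lambda(J)=|LE(X(J))|$. We will use the following description of loop-erasure. Let $a<a'<b$ and $\eta=LE(X[a,a'))$.
\begin{itemize}
\item If $X[a',b)$ misses $\eta$, then $LE(X[a,b))$ is $\eta$ followed by $LE(X[a',b))$.
\item Otherwise, let $\eta_k$ be the vertex of smallest index visited by $X[a',b)$, and let $s$ be the last time of such a visit. Then $LE(X[a,b))$ is $(\eta_0,\dots,\eta_{k-1})$ followed by $LE(X[s,b))$.
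\end{itemize}

\subsection{Return probabilities}

The powers of $\sP$ are symmetric and positive semidefinite, with constant diagonal. Hence $\sP^s(x,y)\le p_s\le p_t$ for $s\ge t$, and
\begin{equation}\label{double}
I(2t)-I(t)\le3t^2p_t.
\end{equation}
We have $Np_t=\sum_j(1-\lambda_j)^t$, and $\tau$ is the first time at which $Np_t\le3/2$. Also $NI(t)=t^2+\sum_{j\ge2}\lambda_j^{-2}(1-(1-\lambda_j)^t)^2$, so
\begin{equation}\label{IQ}
t^2+Q/4\le NI(t)\le t^2+Q.
\end{equation}
Here the upper bound holds for all $t$. The lower bound holds when $(1-\lambda_2)^t\le1/2$, and in particular when $t\ge\tau$.

For $t\ge2/\lambda_2$ the function $\lambda^2e^{-\lambda t}$ decreases on $[\lambda_2,\infty)$, so $Np_t-1\le\lambda_2^2Qe^{-\lambda_2t}$. Together with $(1-\lambda_2)^\tau\le1/2$, this gives $1/2\le\lambda_2\tau\le3+\log(2\lambda_2^2Q)$. The two forms of condition (b) are therefore equivalent.

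The likelihood of a loop of duration about $t$ is measured by
$$\theta(t)=t^2p_t/I(t).$$
By (\ref{IQ}),
\begin{equation}\label{thetalarge}
\theta(t)\le6t^2/Q\qquad\mbox{for }t\ge\tau.
\end{equation}

\subsection{Long loops and cut times}

Let $W$ and $W'$ be independent stationary walks, and define
$$\bar\kappa(t)=P\big(W[0,t)\cap W'[0,t)\ne\emptyset\big),\qquad\kappa(t)=P\big(LE(W[0,t))\cap W'[0,t)\ne\emptyset\big).$$

\begin{Lemma}\label{kappalem}
For all $t\ge1$,
$$\frac{t^2}{64NI(t)}\le\kappa(t)\le\bar\kappa(t)\le\frac{2^7t^2}{NI(t)}.$$
\end{Lemma}

\begin{proof}
The last inequality is Proposition 3.4 in the arXiv version of \cite{psss}. For the first, we use the symmetry argument of Lyons, Peres, and Schramm \cite{lps}. Let $0\le j\le i<t$. Condition on $W[0,i]$ and $W'[0,j]$, suppose that $W_i=W'_j$, and let $\eta=LE(W[0,i])$. Let $k$ and $k'$ be the smallest indices of $\eta$ visited by $W[i,t)$ and by $W'[j,j+t-i)$, respectively. These two paths are i.i.d., so $k'\le k$ with probability at least $1/2$. In that case $\eta_{k'}$ lies on both $LE(W[0,t))$ and $W'[0,t)$.

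Let $\mathcal N$ count the pairs $j\le i<t$ for which $W_i=W'_j$ and $k'\le k$. Then $E[\mathcal N]\ge t^2/(4N)$, while
$$E[\mathcal N^2]\le\frac1N\sum_{i,i',j,j'=0}^{t-1}p_{|i-i'|+|j-j'|}\le\frac{4t^2I(t)}N.$$
The result follows from $P(\mathcal N>0)\ge E[\mathcal N]^2/E[\mathcal N^2]$.
\end{proof}

\begin{Lemma}\label{gaplem}
If $J$ and $J'$ are intervals with $\min J'-\max J\ge t$, then
$$P\big(X(J)\cap X(J')\ne\emptyset\big)\le2^7\lceil|J|/t\rceil\lceil|J'|/t\rceil\,\theta(t).$$
\end{Lemma}

\begin{proof}
By a union bound we may assume that $|J|=|J'|=t$. Given $X(J)$, the law of $X_{\min J'}$ is at most $Np_t$ times the uniform law. The probability is thus at most $Np_t\bar\kappa(t)$.
\end{proof}

Say that a time $\sigma$ \emph{cuts} an interval $J$ if $X(J\cap(-\infty,\sigma))$ and $X(J\cap[\sigma,\infty))$ are disjoint. Then $\sigma$ cuts every subinterval of $J$, and $\Lambda[a,b)=\Lambda[a,\sigma)+\Lambda[\sigma,b)$ whenever $[a,b)\subset J$ and $a\le\sigma\le b$. Let
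$$q(t)=P\big(0\mbox{ cuts }[-t,t)\big),\qquad f(t)=P\big(\mbox{no }\sigma\in[0,t)\mbox{ cuts }[-t,2t)\big).$$
Note that $q$ is nonincreasing.

\begin{Lemma}\label{cutlem}
Let $t\ge1$.
\begin{enumerate}
\item[(i)] We have $q(t)\ge(1-2^9\theta(t))/I(t)$.
\item[(ii)] If $J\supset[x-t,x+2t)$, then the probability that some $\sigma\in[x,x+t)$ cuts $[x-t,x+2t)$ but does not cut $J$ is at most $C(|J|/t)^2\theta(t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i) we use a last-intersection decomposition, as in chapter 3 of \cite{lawler}. Given $X_0$, the processes $(X_{-i})_{i\ge0}$ and $(X_j)_{j\ge0}$ are independent walks. By Lemma \ref{gaplem}, with probability at least $1-2^9\theta(t)$ every pair $(i,j)\in[0,2t)^2$ with $X_{-i}=X_j$ lies in $[0,t)^2$. On this event, choose such a pair that is maximal in the coordinatewise order. It is then the only such pair in $[i,i+t]\times[j,j+t]$. By the Markov property and transitivity, a given $(i,j)$ is a pair with this last property with probability at most $p_{i+j}q(t)$. Summing over $[0,t)^2$ gives (i).

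On the event in (ii), either $X(J\cap(-\infty,x-t))$ meets $X(J\cap[x,\infty))$, or $X(J\cap(-\infty,x+t))$ meets $X(J\cap[x+2t,\infty))$. Now apply Lemma \ref{gaplem}.
\end{proof}

\subsection{Subadditive functions of the path}

\begin{Lemma}\label{sublem}
Let $F(J)\ge0$ be an invariant function of the path $X(J)$, with $F(\emptyset)=0$. Suppose that $F$ increases with $J$, and that $F(J\cup J')\le F(J)+F(J')$ for adjacent intervals. Then $E[F(J)^2]\le54E[F(J)]^2$.
\end{Lemma}

\begin{proof}
Let $J=[0,t)$ and $\mu=E[F(J)]$, which we may assume is positive. The value of $F$ on a single time is a constant that is at most $\mu$. Put $\sigma_0=0$ and $\sigma_{k+1}=\min\{s>\sigma_k:F[\sigma_k,s)\ge2\mu\}$. Then $F[\sigma_k,\sigma_{k+1})\le3\mu$, so $F(J)>3k\mu$ implies $\sigma_k\le t$. By the strong Markov property and Markov's inequality, each increment $\sigma_{k+1}-\sigma_k$ is at most $t$ with conditional probability at most $1/2$. Hence $P(F(J)>3k\mu)\le2^{-k}$, and $E[F(J)^2]\le9\mu^2\sum_{k\ge0}(2k+1)2^{-k}=54\mu^2$.
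\end{proof}

The length $\Lambda$ is neither increasing nor subadditive, so we introduce
$$H(J)=\max\{\Lambda(J'):J'\mbox{ is a subinterval of }J\}.$$
The description of loop-erasure above gives $\Lambda[a,b)\le\Lambda[a,a')+H[a',b)$. Thus Lemma \ref{sublem} applies to $H$. Let $g(t)=E[\Lambda[0,t)]$ and $h(t)=E[H[0,t)]$. The function $h$ is nondecreasing and subadditive. Since $\Lambda[0,t)$ is at least the number of times in $[0,t)$ that cut $[0,t)$,
\begin{equation}\label{gh}
tq(t)\le g(t)\le h(t)\le t.
\end{equation}

\section{Cut times and the growth of the loop-erased walk}\label{cutsec}

In this section we assume the hypotheses of Theorem \ref{general}, and we set $K=2^{16}$. The aim is to prove the following result.

\begin{Prop}\label{keyprop}
Let $w=w_n$ be integers with $\tau=o(w)$ and $w=o(\sqrt Q)$. Then $f(w)\to0$. Moreover, for large $n$ there is an integer $b\in(w/K,w]$ such that $h(b)\le2g(b)$, and $h(u)=o(h(b))$ for every sequence $u=o(w)$.
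\end{Prop}

We first find a long range of scales on which long loops are rare and $q$ is not too small. The pigeonhole principle provides one good scale in this range, and induction carries its properties up to $w$. All statements below are for sufficiently large $n$.

\subsection{The initial range of scales}

\begin{Lemma}\label{rangelem}
There are integers $\ell\to\infty$ and $t_0\ge1$ such that, with $t_1=2^{3\ell^3}t_0$, we have $t_1=o(w)$,
$$\bar\theta:=\max_{t_0\le t\le w}\theta(t)\to0,\qquad\mbox{and}\qquad q(t)\ge2^{-\ell-1}\mbox{ for }t\le t_1.$$
\end{Lemma}

\begin{proof}
Let $\epsilon=\max\{\epsilon_n,6w^2/Q\}$. By (\ref{hyp}) and (\ref{thetalarge}), we have $t^2p_t\le C_0+\epsilon I(t)$ for all $t\le w$. Let $\ell\to\infty$ so slowly that $2^\ell\epsilon\le1$ and $2^{3\ell^3}\tau=o(w)$. Let $t_0$ be the smaller of $\tau$ and the first $t$ with $I(t)\ge2^{\ell-1}$. Then $\theta(t)\le2^{1-\ell}C_0+\epsilon$ for $t_0\le t<\tau$, and $\theta(t)\le\epsilon$ for $\tau\le t\le w$. Hence $\bar\theta\to0$.

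By (\ref{double}), if $t\le w$ and $I(t)\le2^\ell$, then $I(2t)\le I(t)+3(C_0+1)$. We start from $I(\lceil t_0/2\rceil)<2^{\ell-1}$ and double $3\ell^3+1$ times, obtaining
$$I(t_1)\le2^{\ell-1}+3(C_0+1)(3\ell^3+1)\le2^\ell.$$
Lemma \ref{cutlem}(i) now gives $q(t_1)\ge2^{-\ell-1}$.
\end{proof}

\subsection{Existence of cut times}

The first half of the next proof adapts the use of slowly varying non-intersection probabilities in chapter 7 of \cite{lawler}.

\begin{Lemma}\label{flem}
There is an integer $t_2\in[t_0,2^{2\ell^3}t_0]$ such that $\bar f:=\max_{6t_2\le t\le w}f(t)\to0$.
\end{Lemma}

\begin{proof}
Let $s_k=4^{\ell k}t_0$ for $0\le k\le\ell^2$. Each $q(s_k)$ lies in $[2^{-\ell-1},1]$, so for some $k<\ell^2$ we have $q(s_{k+1})/q(s_k)\ge2^{-(\ell+1)/\ell^2}$. Put $s=s_k$ and $t_2=s_{k+1}/2$. Let $\mathcal N$ count the $\sigma\in[0,t_2)$ that cut $[\sigma-s,\sigma+s)$, and let $\mathcal N'\le\mathcal N$ count those that cut $[\sigma-2t_2,\sigma+2t_2)$. The indicators that make up $\mathcal N$ are independent at distance $2s$ or more. Hence $\mathrm{Var}(\mathcal N)\le4sE[\mathcal N]$, where $E[\mathcal N]=t_2q(s)$. The inequalities of Chebyshev and Markov give
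\begin{align*}
f(t_2)\le P(\mathcal N'=0)&\le P(\mathcal N\le E[\mathcal N]/2)+P(\mathcal N-\mathcal N'\ge E[\mathcal N]/2)\\
&\le\frac{16s}{t_2q(s)}+2\Big(1-\frac{q(2t_2)}{q(s)}\Big)\le2^{6-\ell}+2\big(1-2^{-(\ell+1)/\ell^2}\big).
\end{align*}
Thus $f(t_2)\to0$.

Now let $6t\le t'\le36t$. The interval $[0,t')$ contains $[0,3t)$ and $[3t,6t)$. Each of these two intervals is cut by a time in its middle third with probability $1-f(t)$, independently. By Lemma \ref{cutlem}(ii), applied with $J=[-t',2t')$, there is a constant $C_1$ such that
$$f(t')\le f(t)^2+C_1\theta(t).$$
Let $\rho=\max\{f(t_2),2C_1\bar\theta\}$, which tends to zero. If $t_0\le t\le w$ and $f(t)\le\rho\le1/2$, then $f\le\rho$ on $[6t,36t]$. Induction along the times $6^kt_2$ shows that $\bar f\le\rho$.
\end{proof}

\subsection{Growth of the loop-erased walk}

\begin{Lemma}\label{steplem}
If $6t_2\le s\le w$ and $h(Ks)\ge(K/2)h(s)$, then $g(K^2s)\ge(K/2)h(Ks)$.
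\end{Lemma}

\begin{proof}
Let $J_i=[is,(i+1)s)$ for $0\le i<K^2$. Let $\mathcal G$ be the event that each $J_i$ contains a time $\sigma_i$ that cuts $[0,K^2s)$. By Lemma \ref{cutlem}(ii), $P(\mathcal G^c)\le K^2(\bar f+CK^4\bar\theta)$, which tends to zero uniformly in $s$. For $0\le a<K$, let $B_a$ be the union of $J_{aK},\dots,J_{aK+K-1}$, and let $H_a^*$ be the largest value of $H$ on these $K$ intervals.

Suppose $\mathcal G$ occurs, and take any subinterval of $B_a$. Split it at the first and last of the times $\sigma_i$ that it contains. Each of the two outer parts is covered by two of the $J_i$ in $B_a$. The same is true of the whole subinterval if it contains no $\sigma_i$. Since $\Lambda$ is additive at the $\sigma_i$, we get
$$H(B_a)\le\Lambda[\sigma_{aK},\sigma_{aK+K-1})+4H_a^*.$$
Using additivity again, we see that on $\mathcal G$,
$$\sum_{a<K}H(B_a)\le\Lambda[0,K^2s)+4\sum_{a<K}H_a^*.$$
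Lemma \ref{sublem} and the Cauchy--Schwarz inequality give $E[H_a^*]\le8\sqrt Kh(s)$ and $E[H(B_a);\mathcal G^c]\le8h(Ks)P(\mathcal G^c)^{1/2}$. Therefore
$$Kh(Ks)\le g(K^2s)+32K^{3/2}h(s)+8Kh(Ks)P(\mathcal G^c)^{1/2}.$$
By hypothesis, the middle term is at most $64\sqrt Kh(Ks)=(K/4)h(Ks)$. The last term is also at most $(K/4)h(Ks)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{keyprop}]
Lemma \ref{flem} gives $f(w)\to0$. Let $r_k=6t_2K^k$. For $k\le\ell+2$ we have $r_k\le t_1$, so $2^{-\ell-1}\le h(r_k)/r_k\le1$ by (\ref{gh}). Hence $h(r_{k_0+1})\ge(K/2)h(r_{k_0})$ for some $k_0\le\ell+1$. Lemma \ref{steplem} and induction show that for all $k\ge k_0$ with $r_k\le w$,
$$h(r_{k+2})\ge g(r_{k+2})\ge(K/2)h(r_{k+1})\ge h(r_{k+2})/2,$$
where the last step uses subadditivity. Let $b$ be the largest $r_k$ that is at most $w$. Since $r_{k_0}\le t_1=o(w)$, we get $h(b)\le2g(b)$. If $u=o(w)$, then for each fixed $j$ and large $n$ we also get $h(u)\le h(K^{-j}b)\le(2/K)^jh(b)$.
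\end{proof}

\section{Coupling with the Rayleigh process}\label{coupsec}

We now prove Theorem \ref{general}. We begin by choosing the scaling constants. We then couple the long loops of the walk with a Poisson process, and finally compare $Z_n$ with a Rayleigh process built from that Poisson process.

\subsection{The segments}

Let $u=\lceil(\tau\sqrt Q)^{1/2}\rceil$. Then $\tau=o(u)$ and $u=o(\sqrt Q)$, so $f(u)\to0$ by Proposition \ref{keyprop}. Choose $m\to\infty$ so slowly that
\begin{equation}\label{mdef}
m\big(f(u)+u/\sqrt Q+2^{-u/\tau}\big)\to0.
\end{equation}
Apply Proposition \ref{keyprop} with $w=\lfloor\sqrt Q/m\rfloor$ to obtain $b\asymp\sqrt Q/m$ such that
\begin{equation}\label{bprop}
h(b)\le2g(b),\qquad h(u)=o(g(b)).
\end{equation}
Define
$$r=b+2u,\qquad\delta=\sqrt{\kappa(b)},\qquad L_n=r/\delta,\qquad M_n=g(b)/\delta.$$
By Lemma \ref{kappalem} and (\ref{IQ}), we have $\kappa(b)\asymp\bar\kappa(b)\asymp m^{-2}$. So $L_n\asymp\sqrt Q$ and $M_n\asymp mg(b)$. By (\ref{gh}), Lemma \ref{cutlem}(i), and (\ref{IQ}), we have $cbN/Q\le g(b)\le b$. This gives the stated bounds on $M_n$.

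Fix $T>0$, and let $k^*=\lceil T/\delta\rceil$, which is $O(m)$. Constants may now depend on $T$. Define \emph{segments} $A_j$ and \emph{junctions} $O_j$ by
$$A_j=[jr+u,(j+1)r-u)\quad(0\le j<k^*),\qquad O_j=[jr-2u,jr+2u)\quad(0\le j\le k^*).$$
For $i<j$, let $\chi_{ij}$ be the indicator that $X(A_j)$ meets $X(A_i)$. Let $\xi_{ij}\le\chi_{ij}$ be the indicator that $X(A_j)$ meets $LE(X(A_i))$.

\subsection{The Poisson process}

Let $\Pi$ be a Poisson process of unit intensity on $\{(s,t):0<s<t\}$. We construct sets $\Gamma(t)\subset[0,t]$ as follows. Start with $\Gamma(0)=\{0\}$, and add each time $t$ to the set as it passes. Whenever $(s,t)\in\Pi$ and $s\in\Gamma(t-)$, delete all elements larger than $s$. The Lebesgue measure of $\Gamma(t)$ increases at unit speed between deletions. Given the past, deletions occur at rate equal to this measure, and $s$ is then uniform on $\Gamma(t-)$. So the measure of $\Gamma(t)$ is a Rayleigh process, which we take to be $R(t)$. Write $E_j$ for the real interval $[j\delta,(j+1)\delta)$.

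\begin{Lemma}\label{goodlem}
We can couple $X$ and $\Pi$ so that the following hold with probability tending to one.
\begin{enumerate}
\item[(G1)] For each $0\le j\le k^*$, there are times $\sigma_j^-\in[jr-2u,jr-u)$ and $\sigma_j^+\in[jr+u,jr+2u)$ that cut $[(j-1)r,(j+1)r)$.
\item[(G2)] If $s$ is in a junction, $t\in[0,k^*r)$, and $|t-s|\ge2u$, then $X_s\ne X_t$.
\item[(G3)] No index belongs to two different pairs $(i,j)$ with $\chi_{ij}=1$.
\item[(G4)] For $i<j<k^*$, the number of points of $\Pi$ in $E_i\times E_j$ is $\xi_{ij}$. For $j<k^*$, there is no point of $\Pi$ in $E_j\times E_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{cutlem}(ii) and (\ref{thetalarge}), the probability that (G1) fails is at most $Cm(f(u)+r^2/Q)$. Split each junction into four intervals of length $u$. Lemma \ref{gaplem} then shows that (G2) fails with probability at most $Cm(k^*r/u)\theta(u)\le Cmu/\sqrt Q$. Both bounds tend to zero by (\ref{mdef}).

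After $k\tau$ steps, the walk is within $2^{-k}$ of the uniform law in total variation. So the joint law of the paths $X(A_j)$ is within $k^*2^{-u/\tau}=o(1)$ of the law of independent stationary walks of length $b$. It suffices to treat (G3) and (G4) for such independent walks. Apply Lemma \ref{sublem} to
$$F(J)=P\big(W[0,b)\cap X(J)\ne\emptyset\mid X\big),$$
where $W$ is a stationary walk independent of $X$. It shows that a given segment meets two other given segments with probability at most $54\bar\kappa(b)^2=O(m^{-4})$. Hence (G3) fails with probability $O(1/m)$.

For (G4), we use Theorem 2 of \cite{agg}. Suppose each indicator $\xi_\alpha$ in a finite family is independent of the collection of those outside a neighborhood $\mathcal B_\alpha\ni\alpha$. The theorem says that the total variation distance between the family and independent Poisson variables with the same means is at most
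$$4\sum_\alpha\sum_{\beta\in\mathcal B_\alpha}E[\xi_\alpha]E[\xi_\beta]+4\sum_\alpha\sum_{\beta\in\mathcal B_\alpha\setminus\{\alpha\}}E[\xi_\alpha\xi_\beta].$$
We let two pairs be neighbors when they share an index. There are $O(m^3)$ terms, each of size $O(m^{-4})$, so the distance is $O(1/m)$. Since $E[\xi_{ij}]=\delta^2$ is the area of $E_i\times E_j$, this gives the first part of (G4). The diagonal squares have total area $k^*\delta^2=O(1/m)$, which gives the second.
\end{proof}

\subsection{Comparison of the two processes}

Assume that (G1)--(G4) hold. Call a pair $(i,j)$ \emph{marked} if $\xi_{ij}=1$, and let $\nu$ be the number of marked pairs. By (G4), $\nu$ is bounded in probability. Define sets $S_j$, starting from $S_0=\emptyset$, as follows. If $(i,j)$ is marked for some $i\in S_j$, call $j$ \emph{active} and put $S_{j+1}=S_j\cap[0,i)$. Otherwise, put $S_{j+1}=S_j\cup\{j\}$. Each $S_j$ is a union of at most $\nu+1$ intervals of integers.

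We first consider $R$. We claim that $\Gamma(j\delta-)$ consists of the intervals $E_i$ with $i\in S_j$, together with subsets of intervals whose indices belong to marked pairs $(i,i')$ with $i'<j$. Indeed, by (G3) and (G4), at most one point of $\Pi$ has its second coordinate in $E_j$. Given the claim for $j$, this point causes a deletion exactly when $j$ is active, and the claim for $j+1$ follows. Thus, for $t\in E_j$,
\begin{equation}\label{Rbound}
\big|R(t)-\delta|S|\big|\le(2\nu+1)\delta.
\end{equation}
Here $S=S_{j+1}$ if $j$ is active and the jump of $R$ in $E_j$ has already occurred, and $S=S_j$ otherwise.

The next lemma is the corresponding statement for the walk. Let
$$\mathcal E=2(\nu+1)\max_{k\le k^*}\Big|\sum_{i<k}\big(\Lambda(A_i)-g(b)\big)\Big|+(2\nu+1)\max_{i<k^*}H(A_i)+3\sum_{j\le k^*}H(O_j).$$

\begin{Lemma}\label{Ylem}
For each active $j$ there is a time $\zeta_j\in A_j$ such that the following holds. For all $j<k^*$ and $t\in[jr,(j+1)r)$, we have $\big|Y_t-g(b)|S|\big|\le\mathcal E$. Here $S=S_{j+1}$ if $j$ is active and $t\ge\zeta_j$, and $S=S_j$ otherwise.
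\end{Lemma}

\begin{proof}
The times $\sigma_j^\pm$ divide $[0,k^*r)$ into \emph{cores} $U_j=[\sigma_j^+,\sigma_{j+1}^-)\subset A_j$ and \emph{links} $[\sigma_j^-,\sigma_j^+)\cap[0,k^*r)\subset O_j$. Suppose that $X_s=X_t$ for times $s<t$ in different pieces of this partition. Then $t-s\ge r-2u\ge2u$ by (G1), so by (G2) neither time is in a junction. Hence different pieces visit disjoint sets of vertices, except for cores $U_i$ and $U_j$ with $\chi_{ij}=1$.

The times $\sigma_i^+$ and $\sigma_{i+1}^-$ cut $A_i$. So $LE(X(A_i))$ is $LE(X(U_i))$ with two end pieces attached, and these come from times in junctions. It follows that
\begin{equation}\label{core}
0\le\Lambda(A_i)-\Lambda(U_i)\le H(O_i)+H(O_{i+1}).
\end{equation}
By (G2), it also follows that $\xi_{ij}=1$ if and only if $X(U_j)$ meets $LE(X(U_i))$.

We show by induction that $LE(X[0,\sigma_j^+))$ is a concatenation, in chronological order, of paths of three types:
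\begin{enumerate}
\item the paths $LE(X(U_i))$ for $i\in S_j$;
\item the loop-erasures of some of the links;
\item for some marked pairs $(i,i')$ with $i'<j$, an initial part of $LE(X(U_i))$ followed by the loop-erasure of the walk on a subinterval of $U_{i'}$.
\end{enumerate}
This is clear for $j=0$. Assume it for $j$. The path $X(U_j)$ misses the paths of type (2), and by (G3) it misses those of type (3). It meets a path of type (1) exactly when $j$ is active, and then it meets only one, say $LE(X(U_i))$. In that case let $\zeta_j$ be the first time it does so. Before $\zeta_j$, or throughout $U_j$ if $j$ is not active, the loop-erasure of the part of $X(U_j)$ seen so far is simply appended. From $\zeta_j$ on, $LE(X(U_i))$ and everything after it are replaced by a path of type (3) for the pair $(i,j)$. The next link meets nothing earlier, so it is appended. This completes the induction, and it also describes the loop-erased path at all intermediate times.

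Paths of type (3) and the part appended from the current core have total length at most $(2\nu+1)\max_iH(A_i)$. The links contribute at most $\sum_jH(O_j)$. For the paths of type (1), use (\ref{core}) and the fact that $S$ is a union of at most $\nu+1$ intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The variables $\Lambda(A_i)$ are i.i.d.\ with mean $g(b)$. By Lemma \ref{sublem} and (\ref{bprop}), we have $E[\Lambda(A_i)^2]\le E[H(A_i)^2]\le Cg(b)^2$. So both maxima in $\mathcal E$ have expectation $O(\sqrt m\,g(b))$, the first by Doob's inequality. The last sum has expectation at most $4(k^*+1)h(u)=o(mg(b))$. Since $M_n\asymp mg(b)$ and $\nu$ is bounded in probability, $\mathcal E/M_n\to0$ in probability.

Let $\phi$ be the increasing piecewise linear bijection of $[0,k^*\delta]$ that fixes the multiples of $\delta$ and, for each active $j$, sends $\zeta_j/L_n$ to the jump time of $R$ in $E_j$. Both of these times lie in the interior of $E_j$, so $\phi$ is well defined, and $|\phi(t)-t|\le\delta$. By (\ref{Rbound}) and Lemma \ref{Ylem}, on the event of Lemma \ref{goodlem},
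$$\sup_{t<k^*\delta}|Z_n(t)-R(\phi(t))|\le\mathcal E/M_n+(2\nu+1)\delta.$$
The right-hand side tends to zero in probability. Since $k^*\delta\ge T$ and $T$ is arbitrary, $Z_n\to R$ in the Skorohod topology.
\end{proof}

\section{Graphs of bounded degree}\label{bddsec}

In this section the degrees are at most $\Delta$, and constants may depend on $\Delta$. Note that $D\to\infty$.

\subsection{Volume growth and return probabilities}

We need the following consequence of the structure theory of Tessera and Tointon; see \cite{ttballs} and Proposition 6.1 of \cite{ttsharp}.

\begin{Theo}[Tessera and Tointon]\label{TT}
For each integer $d\ge1$ there is a $c_d\in(0,1]$ such that every connected vertex-transitive graph of finite degree satisfies
$$V(x)\ge c_d\min\{x^{d+1},(x/y)^dV(y)\}\qquad\mbox{for all }0<x\le y.$$
\end{Theo}

The form given in \cite{ttsharp} is that if $V(y)\ge y^a$ with $a\ge1$, then $V(x)\ge c\min\{x^{\lfloor a\rfloor+1},y^{a-\lfloor a\rfloor}x^{\lfloor a\rfloor}\}$ for integers $1\le x\le y$, where $c$ depends only on $\lfloor a\rfloor$. To obtain Theorem \ref{TT}, round the radii and take $a=\min\{d+1,\log_yV(y)\}$. The cases $x<1$, $y<2$, and $V(y)<y$ are trivial. With $\alpha_d=c_d/2$, the theorem shows that
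\begin{equation}\label{growth}
V(x)\le\alpha_dx^{d+1}\quad\mbox{implies}\quad V(y)\le C(y/x)^dV(x)\mbox{ for all }y\ge x.
\end{equation}

\begin{Lemma}\label{heatlem}
The following bounds hold.
\begin{enumerate}
\item[(i)] $p_t\le C(t^{-5/2}+1/V(\sqrt t))$ for all $t\ge1$.
\item[(ii)] If $V(\sqrt t)\le\alpha_4t^{5/2}$, then $p_t\asymp1/V(\sqrt t)$.
\item[(iii)] $\lambda_2\ge1/(4\Delta D^2)$. If $N\le\alpha_4(D/8)^5$, then also $\lambda_2\le C/D^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the spectral embedding of Lyons and Oveis Gharan \cite{log}. Let $\Phi$ be the orthogonal projection onto a nonzero sum of eigenspaces of $\mathrm{Id}-\sP$ with eigenvalues at most $\lambda$. Its diagonal entries have a common value $\mu$. We have $\|\Phi1_x-\Phi1_y\|^2=2(\mu-\Phi(x,y))$ and $\sum_y\sP(x,y)(\mu-\Phi(x,y))\le\lambda\mu$. So $\|\Phi1_x-\Phi1_y\|^2\le4\Delta\lambda\mu$ when $x$ and $y$ are neighbors. By the triangle inequality, $\Phi(o,y)\ge\mu/2$ for all $y$ within distance $(4\Delta\lambda)^{-1/2}$ of $o$.

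For the eigenspace of $\lambda_2$ we have $\sum_y\Phi(o,y)=0$, which gives the first bound in (iii). In general $\mu=\sum_y\Phi(o,y)^2$. So the fraction $\mu(\lambda)$ of eigenvalues that are at most $\lambda$ satisfies $\mu(\lambda)\le4/V((4\Delta\lambda)^{-1/2})$. For $s\ge1$, Theorem \ref{TT} with $d=4$ and $y=\sqrt t$ now gives
$$\mu(s/t)\le Cs^{5/2}\big(t^{-5/2}+1/V(\sqrt t)\big).$$
Since $\mu$ is nondecreasing and $p_t\le\int_0^\infty e^{-s}\mu(s/t)\,ds$, this proves (i), and hence the upper bound in (ii).

Suppose now that $V(x)\le\alpha_4x^5$, and let $\varphi(y)=\max\{2x-\mathrm{dist}(o,y),0\}$. By (\ref{growth}),
$$\frac{\langle\varphi,(\mathrm{Id}-\sP)\varphi\rangle}{\|\varphi\|^2}\le\frac{V(2x)}{x^2V(x)}\le\frac{C_2}{x^2}$$
for some constant $C_2$. If $x=\sqrt t$ and $t\ge2C_2$, then the inequalities of Jensen and Cauchy--Schwarz give
$$(1-C_2/t)^t\|\varphi\|^2\le\langle\varphi,\sP^t\varphi\rangle\le p_tV(2x)\|\varphi\|^2.$$
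This proves the lower bound in (ii), since for $t<2C_2$ we can use $p_t\ge2^{-t}$. Finally, take $x=D/8$. Two vertices at distance $D$ have disjoint balls of radius $D/4$, so $\varphi$ is supported on at most $N/2$ vertices. Subtracting its mean therefore reduces $\|\varphi\|^2$ by at most half, and the second bound in (iii) follows.
\end{proof}

\begin{Lemma}\label{Qlem}
We have $Q\asymp N\Sigma$, and conditions (b) and (c) are equivalent.
\end{Lemma}

\begin{proof}
Parts (i) and (ii) of Lemma \ref{heatlem} show that $p_s+s^{-5/2}\asymp1/V(\sqrt s)+s^{-5/2}$ for all $s\ge1$. Since $p_s$ is nonincreasing,
$$I(t)\asymp1+\sum_{s=1}^tsp_s\asymp\sum_{1\le k\le\sqrt t}\frac{k^3}{V(k)}.$$
Take $t=4\Delta D^2\ge1/\lambda_2$. The terms with $k>D$ add up to $O(D^4/N)=O(\Sigma)$. So (\ref{IQ}) gives $N\Sigma\asymp D^4+Q$.

By Lemma \ref{heatlem}(iii), for each $n$ either $N\ge cD^5$ or $\lambda_2\asymp D^{-2}$. In both cases $Q\ge cD^4$, because $Q\ge\max\{N-1,\lambda_2^{-2}\}$. Hence $Q\asymp N\Sigma$. In the first case, both $\lambda_2^2Q$ and $N\Sigma/D^4$ are at least $cD$. In the second case, these two quantities are comparable.
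\end{proof}

\subsection{Sufficiency}

The next lemma and Theorem \ref{general} show that (b) implies (a), with $L_n\asymp\sqrt Q$. The idea is that if $t^2p_t$ is ever large, then the graph is at most three-dimensional at all larger scales. Condition (b) forces those scales to contribute little to $I(\tau)$.

\begin{Lemma}
Condition (b) implies (\ref{hyp}).
\end{Lemma}

\begin{proof}
Let $\psi(t)=t^2/V(\sqrt t)$. By (\ref{growth}) with $d=3$, if $\psi(t)\ge1/\alpha_3$, then $\psi(s)\ge c(s/t)^{1/2}\psi(t)$ for all $s\ge t$. Also $t^2p_t\le C(1+\psi(t))$ by Lemma \ref{heatlem}(i). We can therefore choose $C_0$ so that $t^2p_t>C_0$ implies $\psi(s)\ge\max\{1/\alpha_3,1/\alpha_4\}$ for all $s\ge t$.

Suppose that $t\le\tau$ and $t^2p_t>C_0$. For $s\ge t$, Lemma \ref{heatlem}(ii) gives $s^2p_s\asymp\psi(s)$. Applying the growth bound for $\psi$ between $s$ and $\tau$, we obtain
$$s^2p_s\le C(s/\tau)^{1/2}\tau^2p_\tau\le C(s/\tau)^{1/2}\tau^2/N\qquad\mbox{for }t\le s\le\tau.$$
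Summing (\ref{double}) over the times $2^kt<\tau$ gives $I(\tau)-I(t)\le C\tau^2/N$. Now $I(\tau)\ge Q/(4N)$ and $\tau^2=o(Q)$, so $I(t)\ge Q/(8N)$ for large $n$. Hence $t^2p_t\le C\tau^2/N\le C(\tau^2/Q)I(t)$. We may take $\epsilon_n=C\tau^2/Q$, enlarging $C_0$ to cover finitely many $n$.
\end{proof}

\subsection{Necessity}

It remains to show that (a) implies (c). We first show that long loops are visible in the length of the loop-erased path.

\begin{Lemma}\label{droplem}
For all $u\ge1$,
$$P\Big(\min_{3u/2\le t<4u}Y_t\le\max_{0\le t<u}Y_t\Big)\ge\frac1{16}\Big(\frac{p_{4u}}{p_u}\Big)^2\theta(u).$$
\end{Lemma}

\begin{proof}
Let $i\in[0,u)$ and $j\in[3u,4u)$. Condition on $X[0,i]$ and on the event $X_j=X_i$. Let $v$ be the vertex of smallest index in $LE(X[0,i])$ that the loop $X[i,j]$ visits. Whenever $t\in[i,j]$ and $X_t=v$, we have $Y_t\le Y_i$. Reversing the loop preserves its law and does not change $v$. So with conditional probability at least $1/2$, the loop visits $v$ at a time $t\ge(i+j)/2\ge3u/2$.

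Let $\mathcal N$ count the pairs $(i,j)$ for which $X_i=X_j$ and such a visit occurs. Then $E[\mathcal N]\ge u^2p_{4u}/2$. For $j,j'\in[3u,4u)$, the conditional probability given $X[0,u)$ that $X_j=x$ and $X_{j'}=y$ is at most $p_u\sP^{|j-j'|}(x,y)$. Therefore
$$E[\mathcal N^2]\le p_u\sum_{i,i',j,j'}p_{|i-i'|+|j-j'|}\le4u^2p_uI(u).$$
The event in the lemma occurs when $\mathcal N>0$, so the second moment bound gives the result.
\end{proof}

\begin{proof}[Proof that (a) implies (c)]
Suppose that $Z_n\to R$. Since $Z_n$ is constant on $[0,1/L_n)$, we must have $L_n\to\infty$. Put $\ell=\lceil L_n\rceil$. Because $R$ has no fixed jump times, the infima and suprema of $Z_n$ over fixed compact intervals converge jointly in distribution to those of $R$.

With positive probability, $\inf_{[1,3]}R>0.9$ and $\inf_{[3,4]}R<0.9$. Suppose $Z_n$ satisfies these two inequalities. Then the first $\lfloor0.9M_n\rfloor$ vertices of the loop-erased path at time $\lfloor L_n\rfloor$ remain in place until time $\lfloor3L_n\rfloor$, and the walk steps on one of them between times $\lfloor3L_n\rfloor$ and $\lfloor4L_n\rfloor$. By Lemma \ref{gaplem}, for large $n$,
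\begin{equation}\label{lower}
\theta(\ell)\ge c.
\end{equation}
In particular $\ell^2p_\ell\ge c$, and Lemma \ref{heatlem}(i) gives $V(\sqrt\ell)\le C\ell^2$.

Fix $\epsilon\in(0,1/5)$, and let $u=\lceil\epsilon\ell\rceil$. The bounds below hold for large $n$, with constants that do not depend on $\epsilon$. For $u\le t\le\ell$ we have $V(\sqrt t)\le C\ell^2\le\alpha_4t^{5/2}$. So $p_t\asymp1/V(\sqrt t)$ on this range, and $p_{4u}\ge cp_u$ by (\ref{growth}). The event in Lemma \ref{droplem} implies that $\inf_{[1.4\epsilon,5\epsilon]}Z_n\le\sup_{[0,1.1\epsilon]}Z_n$. For $R$, this inequality requires a jump by time $5\epsilon$, which has probability at most $25\epsilon^2/2$. Hence
\begin{equation}\label{upper}
\theta(u)\le C\epsilon^2.
\end{equation}
Combining (\ref{lower}) and (\ref{upper}), we get
$$\frac{V(\sqrt\ell)}{V(\sqrt u)}\le C\,\frac{p_u}{p_\ell}=C\,\frac{\theta(u)}{\theta(\ell)}\cdot\frac{I(u)}{I(\ell)}\cdot\frac{\ell^2}{u^2}\le C.$$
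On the other hand, placing disjoint balls of radius $x$ along a geodesic from $o$ shows that $V(y)/V(x)\ge\min\{y,D\}/(6x)$ for $1\le x\le y$. Thus $\min\{\sqrt\ell,D\}\le C\sqrt{\epsilon\ell}$. For small $\epsilon$, the minimum must be $D$. As $\epsilon$ is arbitrary, $\ell/D^2\to\infty$.

Finally, $p_u\ge1/N$ and (\ref{IQ}) give $\theta(u)\ge u^2/(u^2+Q)$. Fix $\epsilon$ so small that the right-hand side of (\ref{upper}) is at most $1/2$. Then $Q\ge u^2\ge\epsilon^2\ell^2$, so $Q/D^4\to\infty$. By Lemma \ref{Qlem}, this is condition (c). The proof of Theorem \ref{main} is complete.
\end{proof}

\end{document}
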